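\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Assumption}

\begin{document}

\title{A short proof of the scaling limit of an individual-based model of niche construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Champagnat, Fritsch, Marquet, Qui\~ninao, Videla and Zalduendo recently studied $d$ competing
birth-death populations coupled with a slow environment. They proved that, for initial conditions
outside a Baire meager set, the logarithmic population sizes and the environment converge on the
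timescale $\log K$ to an explicit switching dynamical system. We give a short, self-contained proof
of this theorem, which uses no coupling with auxiliary processes. One martingale per species turns
the stochastic dynamics into a perturbed Lotka-Volterra equation, whose limit is identified by two
differential inequalities. The exceptional initial conditions are handled by the area formula, in
the same way for every $d$. The proof also shows that they form a Lebesgue null set, and it removes
one assumption of the original theorem.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

One speaks of niche construction when a population alters its environment, and thereby the selection
to which it is exposed. Champagnat, Fritsch, Marquet, Qui\~ninao, Videla and
Zalduendo~\cite{source} model this feedback by $d$ competing birth-death processes with carrying
capacity of order $K$, which drive an environmental variable at speed $1/\log K$. On the timescale
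$\log K$, the size of species $i$ behaves as $K^{\beta_i(t)}$. The species with exponent $1$ steers
the environment, the other exponents move according to their invasion fitnesses, and the regime
changes when one of them reaches $0$ or $1$. The main result of~\cite{source} states that this
description is valid for all times, for all initial conditions outside a Baire meager set.

Limits of exponents were obtained earlier in a constant
environment~\cite{durrett-mayberry,bovier-coquille-smadi,champagnat-meleard-tran,coquille-kraut-smadi}
and in a periodic one~\cite{esser-kraut}. For models with competition, the usual method goes back
to~\cite{champagnat06} and splits time into phases. The proof in~\cite{source}, which is to our
knowledge the only one available for this model, follows this method. The dominant species is bounded
between two logistic processes, whose exit times from a neighborhood of equilibrium are estimated.
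Each rare species is bounded between two branching processes. A change of dominant species is
described by a two-dimensional fluid limit, after which all the estimates are started again. The
generic character of the result is then obtained from the continuity and the inverses of the maps
between successive switching times, first for $d=2$ and then by induction on the set of surviving
species.

The purpose of this work is to give a simpler proof of the whole theorem. We divide the size of each
species by the exponential of its \emph{actual} integrated growth rate, random competition terms
included. The quotient is a martingale, and Doob's inequality keeps it close to $1$ as long as the
species is far from extinction, whether this species is rare, dominant or invading. Together with a
bound on the total population size, this is the only probabilistic input. The rest of the convergence
proof concerns individual paths. In particular, the fast replacement of one dominant species by
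another never has to be described: a linear combination of their two exponents is increasing, and
this decides the outcome. For the generic character of the result, we follow the degenerate states
backward in time and check with the area formula that they sweep out a null set.

Several of these ideas have a history. The martingale is classical for branching processes, and it is
applied to the bounding processes in~\cite{champagnat-meleard-tran} and~\cite[Lemma~4.4]{source}; here
it is applied to the interacting process itself. Bansaye, Erny and M\'el\'eard~\cite{bansaye-erny-meleard}
approximate a single invasion by a Lotka-Volterra type system in the same multiplicative sense.
Compactness of exponents followed by identification of the limit is the method
of~\cite{champagnat-meleard-mirrahimi-tran}, and integrated growth rates serve as slow variables in the
entry-exit theory of slow-fast systems~\cite{hsu-ruan}. Our two differential inequalities adapt standard
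tools for Lotka-Volterra equations: the Lyapunov function $|\log(x/y)|$ (see e.g.~\cite{gopalsamy}), and
the weighted difference of logarithms from Volterra's proof of competitive exclusion~\cite{volterra}
(see~\cite{montes-zeeman} for nonautonomous systems). Discarding tangential and multiple events by
measuring the flux through a boundary is familiar from hard-sphere dynamics~\cite{marchioro}. Finally,
the short argument excluding an accumulation of switching times is that of~\cite{source}, and we
repeat it for completeness.

Section~\ref{sec:model-results} recalls the model and states the results. Section~\ref{sec:prelim}
contains the martingale estimate and the two differential inequalities, from which the convergence is
deduced in Section~\ref{sec:proof-main}. Section~\ref{sec:generic} shows that the limit dynamics is
generically defined for all times.

\section{Model and main results}
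\label{sec:model-results}

Subsection~\ref{sec:model} introduces the process, Subsection~\ref{sec:main} the limit dynamics and
the main theorem, and Subsection~\ref{sec:strategy} the three statements into which its proof is divided.

\subsection{The birth-death process and its environment}
\label{sec:model}

Let $d,q\geq 1$ be integers and let $K>1$. We consider a piecewise deterministic Markov process
$(N^K(t),E^K(t))_{t\geq0}$ in $\N^d\times\R^q$, where $N^K_i$ is the size of species $i$ and $E^K$ is the
environment. In the state $(n,e)$, each individual of species $i$ gives birth to an individual of the
same species, and dies, at the respective rates
\[
  b_i(e)\qquad\text{and}\qquad d_i(e)+\frac1K\sum_{j=1}^d c_{i,j}(e)\,n_j .
\]
The functions $b_i$, $d_i$ and $c_{i,j}$ are nonnegative ($c_{i,j}(e)$ is written $c_i(e,j)$
in~\cite{source}). The environment is continuous and solves
\[
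  \dot E^K(t)=\frac1{\log K}\,F\Big(\frac1K N^K(t),E^K(t)\Big),
  \qquad F:[0,+\infty)^d\times\R^q\to\R^q .
\]

\begin{hyp}
\label{hyp:reg}
The functions $b_i$, $d_i$, $c_{i,j}$ and $F$ are $C^1_b$, that is, bounded and $C^1$ with bounded
derivatives. Moreover $r_i:=b_i-d_i>0$ and $c_{i,j}\geq\underline c$ on $\R^q$, for some constant
$\underline c>0$.
\end{hyp}

Since $\bar b:=\max_i\|b_i\|_\infty$ is finite, the process does not explode. Writing $\delta_i$ for
the $i$-th unit vector of $\R^d$, we define the equilibrium densities, the invasion fitnesses and the
environmental vector fields by
\[
  n^\star_i(e)=\frac{r_i(e)}{c_{i,i}(e)},\qquad
  f_{i,j}(e)=r_i(e)-c_{i,j}(e)\,n^\star_j(e),\qquad
  F_i(e)=F(n^\star_i(e)\delta_i,e).
\]
These functions are again $C^1_b$, and $f_{i,i}=0$. The next two assumptions say that invasion
implies fixation and that there is no heteroclinic cycle.

\begin{hyp}
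\label{hyp:IIF}
For all $i\neq j$ and $e\in\R^q$, if $f_{j,i}(e)>0$ then $f_{i,j}(e)<0$.
\end{hyp}

\begin{hyp}
\label{hyp:cycle}
There are no $e\in\R^q$ and distinct species $i_1,\ldots,i_n$, with $n\geq2$, such that
$f_{i_{p+1},i_p}(e)\geq0\geq f_{i_p,i_{p+1}}(e)$ for all $1\leq p\leq n$, where $i_{n+1}=i_1$.
\end{hyp}

These are Assumptions 1, 2 and 4 of~\cite{source}. Assumption 3 there, which asks that no $f_{i,j}$
with $i\neq j$ vanish on an open ball, will not be needed.

\subsection{Main result}
\label{sec:main}

The exponents of the species are
\[
  \beta^K_i(t)=\frac{\log\big(1+N^K_i(t\log K)\big)}{\log K}.
\]
Fix a species $\ell$, a point $e_0\in\R^q$ and a vector $\beta^{(0)}$ with $\beta^{(0)}_\ell=1$ and
$\beta^{(0)}_i\in(0,1)$ for $i\neq\ell$. We regard $(\beta^{(0)},e_0)$ as a point of
$(0,1)^{d-1}\times\R^q$. Our hypothesis on the initial states is that, as $K\to+\infty$,
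\begin{equation}
\label{eq:IC}
\begin{gathered}
  (\beta^K(0),E^K(0))\to(\beta^{(0)},e_0)\ \text{ in probability,}\\
  \P\big(N^K_\ell(0)\leq M_0K\big)\to1\ \text{ for some constant }M_0.
\end{gathered}
\end{equation}
The second condition holds in particular if $N^K_\ell(0)/K\to n^\star_\ell(e_0)$ in probability, as
assumed in~\cite{source}.

The limit $(\beta,e)$ is a continuous function, built by induction under
Assumptions~\ref{hyp:reg} and~\ref{hyp:IIF}. Start from $t_0=0$, $\ell^\star_0=\ell$ and
$(\beta(0),e(0))=(\beta^{(0)},e_0)$. Given $t_k<+\infty$, the dominant species $\ell^\star_k$ and the
state at time $t_k$, let $I_k=\{i:\beta_i(t_k)>0\}$ and solve
\begin{equation}
\label{eq:limit}
  \dot\beta_i=f_{i,\ell^\star_k}(e)\,\mathbf 1_{i\in I_k}\quad(1\leq i\leq d),
  \qquad \dot e=F_{\ell^\star_k}(e)
\end{equation}
from time $t_k$ to time
\[
  t_{k+1}=\inf\big\{t>t_k:\ \beta_j(t)\in\{0,1\}\text{ for some }j\in I_k\setminus\{\ell^\star_k\}\big\}.
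\]
Note that $\beta_{\ell^\star_k}$ remains equal to $1$. If $t_{k+1}=+\infty$, the construction is
complete and we set $t_m=+\infty$ for all $m>k$. Otherwise, we call $t_{k+1}$ \emph{regular} if exactly
one $j\in I_k\setminus\{\ell^\star_k\}$ has $\beta_j(t_{k+1})\in\{0,1\}$, and if
$f_{j,\ell^\star_k}(e(t_{k+1}))\neq0$ for this $j$. A regular time is of one of two kinds.
\begin{itemize}
\item \emph{Extinction:} $\beta_j(t_{k+1})=0$. Then $f_{j,\ell^\star_k}(e(t_{k+1}))<0$, and we set
  $\ell^\star_{k+1}=\ell^\star_k$.
\item \emph{Invasion:} $\beta_j(t_{k+1})=1$. Then
  $f_{j,\ell^\star_k}(e(t_{k+1}))>0>f_{\ell^\star_k,j}(e(t_{k+1}))$ by Assumption~\ref{hyp:IIF}, and we
  set $\ell^\star_{k+1}=j$.
\end{itemize}
In both cases the induction continues. The exponents of the species in
$I_{k+1}\setminus\{\ell^\star_{k+1}\}$ lie in $(0,1)$ just after $t_{k+1}$, so $t_{k+2}>t_{k+1}$. If
$t_{k+1}$ is finite and not regular, we say that \emph{induction stops} and set $S=t_{k+1}$. If induction
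never stops, we set $S=\sup_kt_k$. The function $(\beta,e)$ is thus defined on $[0,S)$.

The following statement contains~\cite[Theorem~2.1]{source}.

\begin{thm}
\label{thm:main}
Under Assumptions~\ref{hyp:reg}, \ref{hyp:IIF} and~\ref{hyp:cycle}, for each $\ell\in\{1,\ldots,d\}$
there is a set $D\subset(0,1)^{d-1}\times\R^q$, both Baire meager and Lebesgue null, such that the
following holds for all $(\beta^{(0)},e_0)\notin D$. Every finite $t_k$ with $k\geq1$ is regular,
$t_k\to+\infty$, and, under~\eqref{eq:IC},
\begin{equation}
\label{eq:cv}
  \sup_{t\in[0,T]}\Big(|\beta^K(t)-\beta(t)|+|E^K(t\log K)-e(t)|\Big)
  \xrightarrow[K\to+\infty]{}0\quad\text{in probability}
\end{equation}
for every $T>0$.
\end{thm}

\subsection{Strategy of proof}
\label{sec:strategy}

As in~\cite{source}, the theorem is the combination of three statements. For each species $i$, let
$\zeta_i=\inf\{t<S:\beta_i(t)=0\}$, with $\inf\emptyset=+\infty$.

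\begin{thm}
\label{thm:cv}
Under Assumptions~\ref{hyp:reg} and~\ref{hyp:IIF} and condition~\eqref{eq:IC}, the
convergence~\eqref{eq:cv} holds for every $T<S$. Moreover, $\P(N^K_i(t\log K)=0)\to1$ whenever
$\zeta_i<t<S$.
\end{thm}

\begin{thm}
\label{thm:generic}
Under Assumptions~\ref{hyp:reg} and~\ref{hyp:IIF}, for each $\ell$, the set $D$ of initial conditions
$(\beta^{(0)},e_0)$ for which induction stops is contained in a countable union of compact Lebesgue null
subsets of $\R^{d-1}\times\R^q$.
\end{thm}

\begin{prop}
\label{prop:S}
Under Assumptions~\ref{hyp:reg}, \ref{hyp:IIF} and~\ref{hyp:cycle}, if induction never stops, then
$S=+\infty$.
\end{prop}

A compact null set is nowhere dense, so $D$ is meager, and Theorem~\ref{thm:main} follows from these
three results. To prove Theorem~\ref{thm:cv}, we replace the exponents by the integrated growth rates.
These are uniformly Lipschitz, so they have limit points, and we check that any limit point which
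agrees with $(\beta,e)$ up to some time agrees with it a little longer. Theorem~\ref{thm:generic} and
Proposition~\ref{prop:S} concern the deterministic system only.

\section{Preliminary results}
\label{sec:prelim}

In Sections~\ref{sec:prelim} and~\ref{sec:proof-main}, we work under the hypotheses of
Theorem~\ref{thm:cv} and fix $T<S$. We may assume that $T$ is none of the $t_k$. We write
$\Lambda=\log K$, and $C$ denotes constants which do not depend on $K$.

\subsection{The martingale estimate}
\label{sec:martingale}

By~\eqref{eq:IC}, there are $\eps_K\to0$ and $M\geq2\bar b/\underline c$ such that the event
\[
  \Gamma^K_0=\Big\{|\beta^K(0)-\beta^{(0)}|+|E^K(0)-e_0|\leq\eps_K,\quad \sum_{i}N^K_i(0)\leq MK\Big\}
\]
has probability tending to $1$. For large $K$, all the $N^K_i(0)$ are positive on $\Gamma^K_0$. On this
event we define the densities, the environment and the growth rates on the slow timescale,
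\[
  X^K_i(t)=\frac{N^K_i(\Lambda t)}K,\qquad e^K(t)=E^K(\Lambda t),\qquad
  g^K_i=r_i(e^K)-\sum_{j}c_{i,j}(e^K)X^K_j,
\]
and then
\[
  u^K_i(t)=\frac{\log N^K_i(0)}{\Lambda}+\int_0^tg^K_i(s)\,ds,\qquad
  W^K_i(t)=N^K_i(\Lambda t)\,K^{-u^K_i(t)}.
\]
Thus $W^K_i(0)=1$ and, for almost every $t$,
\begin{equation}
\label{eq:system}
  \dot u^K_i=r_i(e^K)-\sum_jc_{i,j}(e^K)X^K_j,\qquad \dot e^K=F(X^K,e^K),\qquad
  X^K_i=W^K_i\,K^{u^K_i-1}.
\end{equation}
If the $W^K_i$ were equal to $1$, this would be the deterministic Lotka-Volterra system in logarithmic
coordinates. Note that $u^K_i$ remains defined after the extinction of species $i$, and may be negative.

\begin{lem}
\label{lem:martingale}
Let $\Gamma^K$ be the event that $\Gamma^K_0$ occurs and that, for all $i$ and all $t\in[0,T]$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_jX^K_j(t)\leq M+1$;
\item $W^K_i(t)\leq\Lambda$;
\item $|W^K_i(t)-1|\leq1/\Lambda$ if $K^{u^K_i}\geq\Lambda^4$ on $[0,t]$.
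\end{enumerate}
Then $\P(\Gamma^K)\to1$.
\end{lem}

\begin{proof}
We condition on an initial state allowed by $\Gamma^K_0$; the bounds below are uniform in this state.
Let $\bar N(t)=\sum_jN^K_j(\Lambda t)$ and $\tau=T\wedge\inf\{t:\bar N(t)>(M+1)K\}$. The process
$\bar N$ jumps up at rate at most $\Lambda\bar b\bar N$, and down at rate at least
$\Lambda\underline c\bar N^2/K$. The drift of $2^{\bar N}$ is therefore at most
\[
  \Lambda\,2^{\bar N}\bar N\Big(\bar b-\frac{\underline c\,\bar N}{2K}\Big)\leq\Lambda\,\bar b\,MK\,2^{MK},
\]
because the left-hand side is nonpositive when $\bar N\geq MK$. Hence
$\E\,2^{\bar N(\tau)}\leq2^{MK}(1+\bar bMTK\Lambda)$. By Markov's inequality, (a) fails with probability
at most $2^{-K}(1+\bar bMTK\Lambda)$. When (a) holds, $\tau=T$.

The process $N^K_i(\Lambda t)$ has drift $\Lambda g^K_i(t)N^K_i(\Lambda t)$, while the derivative of
$K^{-u^K_i}$ is $-\Lambda g^K_iK^{-u^K_i}$. So $W^K_i(t\wedge\tau)$ is a nonnegative local martingale.
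It is bounded for fixed $K$, hence is a martingale of mean $1$. By Doob's inequality,
$\P(\sup_{t\leq\tau}W^K_i(t)>\Lambda)\leq1/\Lambda$, which gives (b).

Before $\tau$, the process $N^K_i(\Lambda t)$ jumps by $\pm1$ at total rate at most
$C\Lambda N^K_i(\Lambda t)$, so that
\[
  d\langle W^K_i\rangle_t\leq C\Lambda\,N^K_i(\Lambda t)\,K^{-2u^K_i(t)}\,dt
  =C\Lambda\,W^K_i(t)\,K^{-u^K_i(t)}\,dt .
\]
With $\sigma=\tau\wedge\inf\{t:K^{u^K_i(t)}<\Lambda^4\}$, we get
$\E\langle W^K_i\rangle_\sigma\leq CT\Lambda^{-3}$. A second use of Doob's inequality gives
$\P(\sup_{t\leq\sigma}|W^K_i(t)-1|>1/\Lambda)\leq CT/\Lambda$, which proves (c).
\end{proof}

\subsection{Reduction to a deterministic problem}
\label{sec:reduction}

Take any sequence of values of $K$ tending to $+\infty$ and, for each of them, any path of the process
in $\Gamma^K$. We will show that, along a subsequence, the supremum in~\eqref{eq:cv} tends to $0$ and
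$N^K_i(\Lambda t)$ is eventually zero for each $t\in(\zeta_i,T]$. This is enough for
Theorem~\ref{thm:cv}: if one of its conclusions failed, then, since $\P(\Gamma^K)\to1$, we could choose
paths in $\Gamma^K$ for which no such subsequence exists. From now on the paths are fixed, and nothing
is random.

By~\eqref{eq:system} and (a), the functions $u^K$ and $e^K$ are Lipschitz on $[0,T]$, uniformly in $K$.
Their initial values converge to $\beta^{(0)}$ and $e_0$. By the Arzel\`a-Ascoli theorem, along a
subsequence which we now fix,
\[
  (u^K,e^K)\longrightarrow(u,\hat e)\quad\text{uniformly on }[0,T],
\]
where $(u,\hat e)$ is Lipschitz and starts from $(\beta^{(0)},e_0)$. Since
$N^K_i(\Lambda t)=W^K_i(t)K^{u^K_i(t)}$, we have the following three properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item If $u_i(t)<1$, then $X^K_i(t)\to0$. This follows from (b).
\item If $u_i(t)<0$, then for large $K$ we have $N^K_i(\Lambda t')=0$ for all $t'\geq t$. Indeed, (b)
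  gives $N^K_i(\Lambda t)<1$, and $0$ is absorbing.
\item If $u_i>0$ on $[0,t]$, then $W^K_i\to1$ uniformly on $[0,t]$, by (c). Consequently
  $\beta^K_i\to u_i$ uniformly on $[0,t]$ and, by (a), $u_i\leq1$ on $[0,t]$.
\end{enumerate}

\subsection{A single dominant species}
\label{sec:single}

The next lemma gives the dynamics of $(u,\hat e)$ when all species but one are negligible. It does not
require the remaining species to start near its equilibrium.

\begin{lem}
\label{lem:single}
Let $0\leq s<s'\leq T$, and let $\ell$ be any species such that $u_\ell(s)=1$ and $u_\ell>0$ on
$[0,s']$. Assume that $X^K_j\to0$ pointwise on $(s,s']$ for all $j\neq\ell$. Then, on $[s,s']$,
\[
  \dot u_i=f_{i,\ell}(\hat e)\quad(1\leq i\leq d),\qquad \dot{\hat e}=F_\ell(\hat e).
\]
\end{lem}

\begin{proof}
Set $n^K=n^\star_\ell(e^K)$ and
\[
  w^K=u^K_\ell-1-\frac{\log n^K}{\Lambda},\qquad Y^K=K^{w^K}=\frac{X^K_\ell}{W^K_\ell\,n^K}.
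\]
The paths $e^K$ stay in a fixed compact set, on which $r_\ell\geq\underline r$ for some
$\underline r>0$. So $\log n^K$ is bounded and Lipschitz, uniformly in $K$. It follows that
$w^K(s)\to0$ and, by (a) and (P3), that $Y^K$ is uniformly bounded on $[s,s']$. Since
$c_{\ell,\ell}(e^K)X^K_\ell=r_\ell(e^K)W^K_\ell Y^K$, equation~\eqref{eq:system} gives
$\dot w^K=r_\ell(e^K)(1-Y^K)+\rho^K$, with
\[
  \rho^K=r_\ell(e^K)(1-W^K_\ell)Y^K-\sum_{j\neq\ell}c_{\ell,j}(e^K)X^K_j-\frac1\Lambda\frac{d}{dt}\log n^K .
\]
By dominated convergence, $\int_s^{s'}|\rho^K|\to0$. Now $w^K$ and $1-Y^K$ have opposite signs, so
\[
  \frac d{dt}|w^K|\leq-\underline r\,|1-Y^K|+|\rho^K|\qquad\text{almost everywhere on }[s,s'].
\]
Integrating, we obtain
\[
  \underline r\int_s^{s'}|1-Y^K|\leq|w^K(s)|+\int_s^{s'}|\rho^K|\longrightarrow0.
\]
Hence $X^K\to n^\star_\ell(\hat e)\delta_\ell$ in $L^1([s,s'])$. It remains to pass to the limit in the
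integral form of the two differential equations in~\eqref{eq:system}.
\end{proof}

\subsection{Change of dominant species}
\label{sec:change}

The second lemma shows that, after an invasion by species $\ell$, the former dominant species $j$
becomes negligible at once.

\begin{lem}
\label{lem:exclusion}
Let $s<T$, and let $j\neq\ell$ be two species such that $u_j(s)=u_\ell(s)=1$, $u_\ell>0$ on $[0,s]$ and
\[
  f_{\ell,j}(\hat e(s))>0>f_{j,\ell}(\hat e(s)).
\]
Assume that, for all $i\neq j,\ell$, $X^K_i\to0$ pointwise on some interval $(s,s']$ with $s'>s$. Then
$u_j<1$ on $(s,s']$ if $s'$ is close enough to $s$.
\end{lem}

\begin{proof}
At the point $\hat e(s)$, and with $\gamma=r_j/r_\ell$, the two inequalities on the fitnesses read
$c_{j,j}>\gamma c_{\ell,j}$ and $c_{j,\ell}>\gamma c_{\ell,\ell}$. Increasing $\gamma$ slightly, we find
constants $\gamma,\kappa>0$ such that
\[
  \gamma r_\ell-r_j\geq\kappa,\qquad c_{j,j}\geq\gamma c_{\ell,j},\qquad c_{j,\ell}\geq\gamma c_{\ell,\ell}
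\]
on a neighborhood of $\hat e(s)$. If $s'$ is close to $s$ and $K$ is large, $e^K$ stays in this
neighborhood during $[s,s']$. On this interval we then have
\[
  \gamma\dot u^K_\ell-\dot u^K_j
  =(\gamma r_\ell-r_j)(e^K)+\sum_i(c_{j,i}-\gamma c_{\ell,i})(e^K)\,X^K_i
  \geq\kappa-C\sum_{i\neq j,\ell}X^K_i .
\]
We integrate and let $K\to+\infty$, using dominated convergence. For $t\in[s,s']$, this gives
\[
  u_j(t)\leq1-\kappa(t-s)+\gamma\,(u_\ell(t)-1).
\]
If $s'$ is close to $s$, then $u_\ell>0$ on $[0,s']$, so the last term is nonpositive by (P3).
\end{proof}

\section{Proof of Theorem~\ref{thm:cv}}
\label{sec:proof-main}

We keep the paths and the limit point $(u,\hat e)$ of Subsection~\ref{sec:reduction}.

\subsection{Identification of the limit point}

Call a time $s\in[0,T]$ \emph{good} if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\hat e=e$ on $[0,s]$, and $u_i=\beta_i$ on $[0,s\wedge\zeta_i]$ for all $i$;
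\item for each $i$ with $\zeta_i<s$, we have $u_i<0$ on $(\zeta_i,\zeta_i+\eta)$ for some $\eta>0$.
\end{enumerate}
The time $0$ is good. By continuity, so is the supremum $s$ of all good times. We claim that $s=T$.

Suppose that $s<T$. Let $k$ be such that $t_k\leq s<t_{k+1}$, and write $\ell$ for $\ell^\star_k$. Below,
$s'\in(s,t_{k+1}\wedge T)$ is taken close enough to $s$. By (i), $u_\ell(s)=1$ and $u_\ell>0$ on
$[0,s']$. Let us check that $X^K_j\to0$ pointwise on $(s,s']$ for each $j\neq\ell$.
\begin{itemize}
\item If $\zeta_j<s$, this follows from (ii) and (P2).
\item If $\zeta_j\geq s$ and $\beta_j(s)<1$, then $u_j<1$ on $[s,s']$ by (i), and (P1) applies.
\item If $\beta_j(s)=1$, then $s=t_k$ is an invasion time and $j=\ell^\star_{k-1}$. So $u_j(s)=1$ and
  $f_{\ell,j}(\hat e(s))>0>f_{j,\ell}(\hat e(s))$, and every species other than $j$ and $\ell$ falls under
  one of the first two cases. Lemma~\ref{lem:exclusion} gives $u_j<1$ on $(s,s']$, and (P1) applies again.
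\end{itemize}
We can therefore use Lemma~\ref{lem:single} on $[s,s']$ and compare its conclusion
with~\eqref{eq:limit}. As $F_\ell$ is Lipschitz, $\hat e=e$ on $[s,s']$, and then $u_i=\beta_i$ on
$[s,s']$ for all $i\in I_k$. The other species have $\zeta_i\leq t_k\leq s$, so (i) holds at time $s'$.

For (ii) at time $s'$, the only new case is $\zeta_i=s$. Then $s=t_k$ is the extinction time of $i$, and
$\ell^\star_{k-1}=\ell$. Thus $u_i(s)=0$ and, by Lemma~\ref{lem:single}, the right derivative of $u_i$
at $s$ is $f_{i,\ell}(e(s))<0$. So (ii) holds, and $s'$ is good. This contradicts the definition of $s$,
and proves that $T$ is good.

\subsection{Conclusion}

Since $T$ is good, $e^K\to e$ uniformly on $[0,T]$. If $\zeta_i>T$, then $\beta^K_i\to\beta_i$ uniformly
on $[0,T]$ by (i) and (P3). Otherwise $\zeta_i<T$, because $T$ is none of the $t_k$. Take $\eta>0$ small.
On $[0,\zeta_i-\eta]$, the convergence $\beta^K_i\to\beta_i$ is uniform, again by (i) and (P3). On
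$[\zeta_i+\eta,T]$, species $i$ is extinct for large $K$ by (ii) and (P2), so $\beta^K_i=\beta_i=0$. In
between, (b) gives
\[
  0\leq\beta^K_i\leq\max(u^K_i,0)+\frac{\log(1+\Lambda)}{\Lambda},
\]
and both $u_i$ and $\beta_i$ are Lipschitz and vanish at $\zeta_i$. Hence
$\limsup_K\sup_{[0,T]}|\beta^K_i-\beta_i|\leq C\eta$, with $C$ independent of $\eta$. As $\eta$ is
arbitrary, both claims of Subsection~\ref{sec:reduction} hold, and Theorem~\ref{thm:cv} is proved. \qed

\section{Initial conditions for which induction never stops}
\label{sec:generic}

A set is called $\sigma$-compact if it is a countable union of compact sets. A subset of an affine space
is called null if it is negligible for the Lebesgue measure of that space. We use the area
formula~\cite[Section~3.3.2]{evans-gariepy}: if $\Psi:\R^n\to\R^n$ is $C^1$ and $A\subset\R^n$ is a Borel
set, then
\begin{equation}
\label{eq:area}
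  \int_A|\det D\Psi(x)|\,dx=\int_{\R^n}\#\big(A\cap\Psi^{-1}(\{y\})\big)\,dy .
\end{equation}
The formula is usually stated for Lipschitz maps. The $C^1$ case follows by applying it on large balls.

\subsection{Orbits through a hyperplane}

\begin{lem}
\label{lem:flux}
Let $V$ be a $C^1_b$ vector field on a finite-dimensional affine space $\mathcal P$, with flow
$(\Phi_t)_{t\in\R}$. Let $Z$ be a $\sigma$-compact subset of a hyperplane $H$ of $\mathcal P$. Then
\[
  \mathcal O(Z):=\{\Phi_t(z):t\in\R,\ z\in Z\}
\]
is $\sigma$-compact. It is null in $\mathcal P$ if and only if the set of points of $Z$ at which $V$ is
not tangent to $H$ is null in $H$.
\end{lem}

\begin{proof}
The map $\Psi(t,z)=\Phi_t(z)$ from $\R\times H$ to $\mathcal P$ is $C^1$, so
$\mathcal O(Z)=\Psi(\R\times Z)$ is $\sigma$-compact. Its differential at $(t,z)$ is
$(\alpha,h)\mapsto D\Phi_t(z)\,(\alpha V(z)+h)$, and $D\Phi_t(z)$ is invertible. So its Jacobian vanishes
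exactly when $V(z)$ is tangent to $H$. Take $A=\R\times Z$ in~\eqref{eq:area}. The left-hand side is zero
if and only if $V$ is tangent to $H$ at almost every point of $Z$. The right-hand side is zero if and
only if $\mathcal O(Z)$ is null.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

For $I\subset\{1,\ldots,d\}$ and $\ell\in I$, consider the affine space and the vector field
\begin{gather*}
  \mathcal P_{I,\ell}=\{(\beta,e)\in\R^{d}\times\R^q:\ \beta_\ell=1,\ \beta_i=0\text{ for }i\notin I\},\\
  V_{I,\ell}(\beta,e)=\big((f_{i,\ell}(e)\mathbf 1_{i\in I})_{1\leq i\leq d},\,F_\ell(e)\big).
\end{gather*}
The flow of $V_{I,\ell}$ on $\mathcal P_{I,\ell}$ is that of~\eqref{eq:limit}, run for all real times
without any switching. Write $\mathcal O_{I,\ell}(Z)$ for the union of its orbits through a set $Z$. For
$j\in I\setminus\{\ell\}$ and $a\in\{0,1\}$, let $H_{j,a}$ be the hyperplane $\{\beta_j=a\}$ of
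$\mathcal P_{I,\ell}$. The field $V_{I,\ell}$ is tangent to $H_{j,a}$ exactly where $f_{j,\ell}(e)=0$.

We define sets $D^m_{I,\ell}\subset\mathcal P_{I,\ell}$ by induction on $m$, for all $(I,\ell)$ at once.
Let $D^0_{I,\ell}=\emptyset$. Let $D^{m+1}_{I,\ell}$ be the union of the $\mathcal O_{I,\ell}(Z)$ over the
following finitely many sets $Z$, where $j$ and $j'$ are distinct elements of $I\setminus\{\ell\}$ and
$a,a'\in\{0,1\}$:
\begin{enumerate}
\item (tangency) $Z=H_{j,a}\cap\{f_{j,\ell}(e)=0\}$;
\item (simultaneous events) $Z=H_{j,a}\cap H_{j',a'}$;
\item (extinction of $j$) $Z=D^m_{I\setminus\{j\},\ell}$, a subset of
  $\mathcal P_{I\setminus\{j\},\ell}=H_{j,0}$;
\item (invasion by $j$) $Z=D^m_{I,j}\cap\{\beta_\ell=1,\ f_{\ell,j}(e)<0\}$, a subset of $H_{j,1}$.
\end{enumerate}

\medskip
\noindent\textit{Step 1. Each $D^m_{I,\ell}$ is $\sigma$-compact and null in $\mathcal P_{I,\ell}$.}
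Assume this for some $m$ and all $(I,\ell)$. Then all the sets $Z$ above are $\sigma$-compact. On a set
of type 1, the field $V_{I,\ell}$ is tangent to $H_{j,a}$. A set of type 2 or 3 is null in its hyperplane.
Let $Z$ be of type 4. The space $H_{j,1}$ is also the hyperplane $\{\beta_\ell=1\}$ of
$\mathcal P_{I,j}$, and $V_{I,j}$ is tangent to it at no point of $Z$. Since $D^m_{I,j}$ is a union of
orbits of $V_{I,j}$, it contains $\mathcal O_{I,j}(Z)$, which is therefore null. By Lemma~\ref{lem:flux}
applied to $V_{I,j}$, the set $Z$ is null in $H_{j,1}$. In all four cases, Lemma~\ref{lem:flux} applied to
$V_{I,\ell}$ now shows that $\mathcal O_{I,\ell}(Z)$ is $\sigma$-compact and null. This proves the claim
for $m+1$.

\medskip
\noindent\textit{Step 2. If induction stops at $t_m$, then
$(\beta^{(0)},e_0)\in D^m_{I_0,\ell^\star_0}$.}
Let $x_k=(\beta(t_k),e(t_k))$. For $1\leq k\leq m$, the points $x_{k-1}$ and $x_k$ lie on the same orbit
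of $V_{I_{k-1},\ell^\star_{k-1}}$. Since $t_m$ is not regular, $x_m$ belongs to a set of type 1 or 2 for
the pair $(I_{m-1},\ell^\star_{m-1})$. Hence $x_{m-1}\in D^1_{I_{m-1},\ell^\star_{m-1}}$. Suppose that
$x_k\in D^{m-k}_{I_k,\ell^\star_k}$ for some $1\leq k<m$. For the pair $(I_{k-1},\ell^\star_{k-1})$, the
point $x_k$ then belongs to a set of type 3 if $t_k$ is an extinction time, and to a set of type 4 if it is
an invasion time. Hence $x_{k-1}\in D^{m-k+1}_{I_{k-1},\ell^\star_{k-1}}$. The claim follows by backward
induction on $k$.

\medskip
Finally, $I_0=\{1,\ldots,d\}$, and $\mathcal P_{I_0,\ell}$ is identified with $\R^{d-1}\times\R^q$ by
dropping the coordinate $\beta_\ell$. By Step 2, $D\subset\bigcup_mD^m_{I_0,\ell}$. By Step 1, this is a
countable union of compact null sets. \qed

\subsection{Proof of Proposition~\ref{prop:S}}

We follow~\cite[Section~6.3]{source}. Suppose that induction never stops and that $S<+\infty$. Then all
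the $t_k$ are finite and increase to $S$, and all but finitely many are invasion times. Since $F$ is
bounded, $e(t_k)$ converges to some $e^\star$. For $i\neq j$, draw an arrow from $i$ to $j$ if
$(\ell^\star_{k-1},\ell^\star_k)=(i,j)$ for infinitely many $k$. Letting $k\to+\infty$ along these
indices, we get $f_{j,i}(e^\star)\geq0\geq f_{i,j}(e^\star)$ for every arrow. For large $k$, the sequence
$(\ell^\star_k)$ follows an arrow at each step. As there are finitely many species, the arrows contain a
cycle through $n\geq2$ distinct species. This contradicts Assumption~\ref{hyp:cycle}. \qed

\begin{thebibliography}{99}

\bibitem{bansaye-erny-meleard}
V.~Bansaye, X.~Erny, and S.~M\'el\'eard.
Sharp approximation and hitting times for stochastic invasion processes.
arXiv:2212.14320.

\bibitem{bovier-coquille-smadi}
A.~Bovier, L.~Coquille, and C.~Smadi.
Crossing a fitness valley as a metastable transition in a stochastic population model.
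\emph{Ann. Appl. Probab.}, 29(6):3541--3589, 2019.

\bibitem{champagnat06}
N.~Champagnat.
A microscopic interpretation for adaptive dynamics trait substitution sequence models.
\emph{Stochastic Process. Appl.}, 116(8):1127--1160, 2006.

\bibitem{source}
N.~Champagnat, C.~Fritsch, P.~A. Marquet, C.~Qui\~ninao, L.~Videla, and N.~Zalduendo.
Niche construction as an emerging phenomenon from fast ecological and slow evolutionary-environmental
timescales in individual-based models.
arXiv:2611.17271, 2026.

\bibitem{champagnat-meleard-mirrahimi-tran}
N.~Champagnat, S.~M\'el\'eard, S.~Mirrahimi, and V.~C. Tran.
Filling the gap between individual-based evolutionary models and Hamilton-Jacobi equations.
\emph{J. \'Ec. polytech. Math.}, 10:1247--1275, 2023.

\bibitem{champagnat-meleard-tran}
N.~Champagnat, S.~M\'el\'eard, and V.~C. Tran.
Stochastic analysis of emergence of evolutionary cyclic behavior in population dynamics with transfer.
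\emph{Ann. Appl. Probab.}, 31(4):1820--1867, 2021.

\bibitem{coquille-kraut-smadi}
L.~Coquille, A.~Kraut, and C.~Smadi.
Stochastic individual-based models with power law mutation rate on a general finite trait space.
\emph{Electron. J. Probab.}, 26, 2021.

\bibitem{durrett-mayberry}
R.~Durrett and J.~Mayberry.
Traveling waves of selective sweeps.
\emph{Ann. Appl. Probab.}, 21(2):699--744, 2011.

\bibitem{esser-kraut}
M.~Esser and A.~Kraut.
Effective growth rates in a periodically changing environment: from mutation to invasion.
\emph{Stochastic Process. Appl.}, 184:104598, 2025.

\bibitem{evans-gariepy}
L.~C. Evans and R.~F. Gariepy.
\emph{Measure Theory and Fine Properties of Functions}.
CRC Press, 1992.

\bibitem{gopalsamy}
K.~Gopalsamy.
Global asymptotic stability in a periodic Lotka-Volterra system.
\emph{J. Austral. Math. Soc. Ser. B}, 27:66--72, 1985.

\bibitem{hsu-ruan}
T.-H. Hsu and S.~Ruan.
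Relaxation oscillations and the entry-exit function in multi-dimensional slow-fast systems.
arXiv:1910.06318.

\bibitem{marchioro}
C.~Marchioro, A.~Pellegrinotti, E.~Presutti, and M.~Pulvirenti.
On the dynamics of particles in a bounded region: a measure theoretical approach.
\emph{J. Math. Phys.}, 17, 1976.

\bibitem{montes-zeeman}
F.~Montes~de Oca and M.~L. Zeeman.
Extinction in nonautonomous competitive Lotka-Volterra systems.
\emph{Proc. Amer. Math. Soc.}, 124(12):3677--3687, 1996.

\bibitem{volterra}
V.~Volterra.
Variations and fluctuations of the number of individuals in animal species living together.
\emph{J. Cons. Int. Explor. Mer}, 3(1):3--51, 1928.

\end{thebibliography}

\end{document}
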